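\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\L{\mathcal{L}}
\def\I{\mathcal{I}}
\def\W{\mathcal{W}}
\def\cC{\mathcal{C}}
\def\H{\mathcal{H}}
\def\mm{\overline{\mathcal{M}}}
\def\hh{\overline{\mathcal{H}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Canonical classes of four Hurwitz spaces]{Canonical classes of four Hurwitz spaces via scrolls and a Kummer cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of computer calculations, of Farkas' theorem that, up to boundary divisors along which at least three branch points collide, the canonical class is effective on $\hh_{14,9}$ and $\hh_{16,9}$ and big on $\hh_{17,11}$ and $\hh_{19,13}$.
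\end{abstract}

\maketitle

The Hurwitz space $\H_{g,k}$ of simply branched complex covers $C\to\PP^1$ of genus $g$ and degree $k$ is irreducible, by a theorem of Clebsch (see \cite{Ful}), and it is unirational for $k\le 5$. For larger $k$ its birational type is known only in special ranges, and a first step towards it is to find effective canonical divisors.

We write $\hh_{g,k}$ for the normal projective compactification by admissible covers with unordered branch points \cite{HM}, \cite{ACV}. Setting $b:=2g+2k-2$, one has the finite branch map and the source map
$$\mathfrak b\colon \hh_{g,k}\to \mm_{0,b}/\mathfrak S_b,\qquad \sigma\colon\hh_{g,k}\to\mm_g .$$
Let $\widetilde B_i\subseteq\mm_{0,b}/\mathfrak S_b$, for $2\le i\le b/2$, be the boundary divisor along which $i$ of the points come together. The following two results are due to Farkas \cite{F1}.

\begin{theorem}\label{main1}
For $(g,k)=(14,9)$ and $(16,9)$, the class $K_{\hh_{g,k}}+E$ is effective for some effective $\mathbb Q$-divisor $E$ supported on $\sum_{i\ge3}\mathfrak b^*(\widetilde B_i)$.
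\end{theorem}

\begin{theorem}\label{main2}
For $(g,k)=(17,11)$ and $(19,13)$, the class $K_{\hh_{g,k}}+E$ is big for some effective $\mathbb Q$-divisor $E$ supported on $\sum_{i\ge3}\mathfrak b^*(\widetilde B_i)$.
\end{theorem}

Since then, Hurwitz spaces with ordered branch points have been treated in \cite{FM}. It has also been shown that $\mm_{16}$ is uniruled \cite{FV} and that $\mm_{19}$ is of general type \cite{F3}. We use none of these results.

The proof in \cite{F1} imposes divisorial conditions on the quadrics containing $C$ in its embedding by $L:=\omega_C\otimes A^\vee$, where $A$ is the pencil of the cover. We keep this idea. In \cite{F1} the class calculations rest on the boundary expression for the Hodge class, a jet bundle computation and a degeneracy formula from \cite{FR}. That the conditions do not hold identically is checked on four different rational surfaces, with \emph{Macaulay} in genus $17$ and, through \cite[Theorem 2.7]{F2}, in genus $16$. The purpose of this paper is to replace all of this by the Grothendieck--Riemann--Roch formula and two constructions that can be verified by hand.

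\vskip 4pt

The first construction settles $g=14,17,19$ together. A trigonal curve lies on the same quadrics as its scroll, and attaching a secant line raises $g$ and $k$ by one while removing one quadric. In genus $14$ and $19$ no quadric survives. In genus $17$ a pencil survives. It is enough that its discriminant be a semistable binary form, and we write down a pencil with discriminant $\alpha^3\beta^2(\alpha+\beta)^2$.

The second construction concerns $g=16$, where one needs a curve of degree $21$ in $\PP^7$ whose nine quadrics have no linear syzygy. We take the $(\mathbb Z/3)^2$-cover of $\PP^1$ with eight branch points, one for each nonzero group element. Its quadrics are given by Lagrange interpolation, and the syzygy question reduces to a $3\times3$ determinant.

\vskip 4pt

The statements require two further points. The divisor $E$ may not contain the components of $\mathfrak b^*(\widetilde B_2)$ that parametrize reducible curves. These are left out of the partial compactification of \cite{F1}, and we handle them by twisting $L$. Also, $\sigma$ has fibres of positive dimension in Theorem \ref{main2}, so bigness needs a class that does not come from $\mm_g$. The branch map supplies one.

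Several standard ideas enter. Attaching secant lines is familiar from \cite{Ser} and \cite{BE}, and twisting by components of a fibre from \cite{EH}. Deducing effectivity from semistability is the method of Cornalba and Harris \cite{CH}; for quadrics and scrolls see also \cite{FJ}. The discriminant of the pencil is taken from \cite{FR} and \cite{F1}, and the description of syzygies by a kernel bundle from \cite{L}. Our nine quadrics resemble those of level $3$ abelian surfaces \cite{Ba}. Beyond textbook material, the only outside input is the Harris--Mumford divisor in odd genus.

\section{The geometry of Hurwitz spaces in codimension one}

From now on $(g,k)$ is one of the four pairs above, and $r:=g-k$. Divisor classes have rational coefficients. We write $\alpha\succeq\beta$ if $\alpha-\beta$ is the class of an effective $\mathbb Q$-divisor.

\subsection{A partial compactification by finite covers.}\label{sec:finite}
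Let $\mathfrak F$ be the stack of finite maps $f\colon C\to\PP^1$ of degree $k$, where $C$ is a connected nodal curve of arithmetic genus $g$. The sequence
\begin{equation}\label{cot}
0\longrightarrow f^*\Omega_{\PP^1}\longrightarrow\Omega_C\longrightarrow\Omega_f\longrightarrow0
\end{equation}
shows that $\Omega_f$ has projective dimension at most one. Since its support is finite, $\mathrm{Ext}^2(\Omega_f,\OO_C)=0$ and $\mathrm{Ext}^1(\Omega_f,\OO_C)$ surjects onto $H^0\bigl(\mathcal Ext^1(\Omega_C,\OO_C)\bigr)$. Thus $\mathfrak F$ is smooth of dimension $b$, with cotangent space $H^0(\Omega_f\otimes\omega_C)$, and the nodes can be smoothed independently. In particular the universal curve has smooth total space. The map $\mathfrak F\to\PP^b$ recording the branch divisor has finite fibres. Hence simply branched covers are dense and $\mathfrak F$ is irreducible.

Consider the divisors in $\PP^b$ that have trivial stabilizer in $PGL_2$ and at least $b-1$ distinct points. Their quotient $Y$ by $PGL_2$ is an open subset of $\mm_{0,b}/\mathfrak S_b$, a double point corresponding to a point of $\widetilde B_2$. We set $U:=\mathfrak b^{-1}(Y)$. The divisors in $\hh_{g,k}\setminus U$ are exactly the components of $\sum_{i\ge3}\mathfrak b^*(\widetilde B_i)$.

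Let $\mathfrak U\subseteq\mathfrak F$ consist of the covers with such a branch divisor. A node contributes at least $2$ to the branch divisor. So for a cover in $\mathfrak U$ the curve $C$ has at most one node, and $f$ is \'etale on both of its branches.

\begin{proposition}
The stack $\mathfrak U$ is a $PGL_2$-torsor over $U$.
\end{proposition}

\begin{proof}
Covers in $\mathfrak U$ have no automorphisms. Indeed, if $C$ is irreducible, the monodromy group is transitive and generated by transpositions, so it is $\mathfrak S_k$, which has trivial centralizer. If $C$ is reducible, an automorphism preserves both components, since their branch loci differ. It then fixes on each a point where $f$ is \'etale, so it is the identity.

Therefore $\mathfrak U/PGL_2$ is a smooth separated algebraic space, quasi-finite over $Y$ and birational to $U$. By Zariski's Main Theorem it is an open subset of $U$. To see that it is all of $U$, take a family of smooth covers degenerating to an admissible cover of $R_1\cup R_2$, with two branch points on $R_2$. By Riemann--Hurwitz, each component over $R_2$ is rational and meets the rest of the curve in at most two points. Contracting these components and $R_2$ gives a limit in $\mathfrak U$.
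\end{proof}

\subsection{The canonical class.}
We compute on $[\mathfrak U/SL_2]$. This is a $\mu_2$-gerbe over $U$ with the same rational Chow groups, and we denote it by $U$ as well. Closed subsets of codimension at least two will be discarded freely, so torsion free sheaves on $U$ may be assumed locally free.

Let $\pi\colon\cC\to U$ be the universal curve, $\omega$ its relative dualizing sheaf and $A:=f^*\OO(1)$. Let $V$ be the bundle given by the $SL_2$-module $H^0(\PP^1,\OO(1))$, so $c_1(V)=0$. Line bundles and their first Chern classes are denoted alike. As $A$ is a quotient of $\pi^*V$, we have $\pi_*(A\cdot A)=0$. Let $\lambda$ be the Hodge class and $\delta$ the divisor of all singular fibres, and put $\gamma:=\pi_*(A\cdot\omega)$.

For a sheaf $\mathcal G$ on $\cC$ we set $d(\mathcal G):=c_1(R\pi_*\mathcal G)$. Grothendieck--Riemann--Roch gives $\pi_*(\omega\cdot\omega)=12\lambda-\delta$ and
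\begin{equation}\label{grr}
d(\mathcal G)=\mathrm{rk}(\mathcal G)\,\lambda+\pi_*\Bigl(\ch_2(\mathcal G)-\tfrac12\,c_1(\mathcal G)\cdot\omega\Bigr).
\end{equation}
For $\L_0:=\omega\otimes A^\vee$ this yields $d(\L_0)=\lambda-\frac12\gamma$ and $d(\L_0^{\otimes2})=13\lambda-\delta-3\gamma$. For $s\in\mathbb Q$ we define
$$D_s:=d(\L_0^{\otimes2})-s\,d(\L_0)=(13-s)\lambda-\delta+\tfrac{s-6}{2}\,\gamma .$$

\begin{theorem}\label{can}
One has $K_U=12\lambda-2\delta+\gamma=2D_7$. Moreover, $\gamma$ is represented by an effective $\mathbb Q$-divisor whose support is $U\cap\mathfrak b^{-1}(\widetilde B_2)$.
\end{theorem}

\begin{proof}
The adjoint representation has trivial determinant, so (\ref{cot}) gives
$$K_U=d(\Omega_\pi\otimes\omega)-d(A^{\otimes-2}\otimes\omega).$$
Since $\Omega_\pi$ is $\omega$ twisted by the ideal of the nodes, the first term is $d(\omega^{\otimes2})-\delta=13\lambda-2\delta$. The second is $\lambda-\gamma$.

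The universal branch divisor is the push-forward under $f$ of the class $\omega+2A$, and $\pi_*\bigl((\omega+2A)\cdot A\bigr)=\gamma$. Hence $\gamma$ is the pull-back of $\OO_{\PP^b}(1)$. Pulling back the discriminant hypersurface proves the last claim.
\end{proof}

\subsection{Boundary divisors of reducible curves.}
Let $\Delta\subseteq U$ be a component of the locus of reducible fibres. Let $Z$ be a component of a fibre over $\Delta$, of genus $h$ and of degree $k_Z$ over $\PP^1$. Then $\L_0$ has degree $h-m$ on $Z$, where
$$m:=k_Z+1-h .$$
Since $k<g$, at most one of the two components has $m\ge1$. If there is one, we call it the \emph{twisted component}, and we also write $Z\subseteq\cC$ for the divisor it sweeps out. Summing over all twisted components, we set
$$\L:=\L_0\Bigl(-\sum mZ\Bigr),\qquad \E:=\pi_*\L,\qquad e:=c_1(\E),\qquad d_n:=d(\L^{\otimes n}).$$
The degree of $\L$ on a twisted component is $h$, and its total degree is $2g-2-k\ge g$. Therefore
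\begin{equation}\label{deg}
\text{on each component of each fibre, }\deg\L\text{ is at least the arithmetic genus.}
\end{equation}
Let $\tau$ be the sum of those $\Delta$ whose fibres have a rational component. Such a component is always twisted, with $m\ge2$.

We shall see in Section 2, by explicit examples, that $h^0(C,A)=2$ for a general cover. Thus $\E$ has rank $r+1$.

\begin{proposition}\label{twist}
The following hold on $U$:
\begin{enumerate}
\item[(i)] $d_2=c_1(\pi_*\L^{\otimes2})$;
\item[(ii)] $e\succeq d_1\succeq d(\L_0)$;
\item[(iii)] $D_s\succeq d_2-s\,d_1+(s-6)\tau$ for every $s\ge6$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{deg}), $\omega\otimes\L^{\otimes-2}$ has negative degree on every component of every fibre. So $R^1\pi_*\L^{\otimes2}=0$, which gives (i).

The inclusion $A\subseteq\omega\otimes\L^\vee$ induces a map $V\to H^0(C,\omega\otimes\L^\vee)$ on each fibre $C$. It is injective, as one sees on a component that is not twisted. By duality $R^1\pi_*\L\to V^\vee$ is surjective, and it is generically bijective. Hence $e-d_1=c_1(R^1\pi_*\L)\succeq0$.

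Next, $\pi_*(Z\cdot Z)=-\Delta$ and $\pi_*(Z\cdot\omega)=(2h-1)\Delta$, so (\ref{grr}) gives
$$d_1=d(\L_0)+\sum\binom m2\Delta,\qquad d_2=d(\L_0^{\otimes2})+\sum m(2m-1-2h)\,\Delta .$$
This completes (ii). It also shows that
$$D_s-(d_2-s\,d_1)=\sum m\Bigl(\tfrac{s-4}2(m-1)+2h-1\Bigr)\Delta .$$
The coefficient is positive if $h\ge1$. If $h=0$, it is at least $s-6$, because $m\ge2$.
\end{proof}

Both theorems will be deduced from the following criterion.

\begin{proposition}\label{crit}
Let $E$ be a large multiple of $\sum_{i\ge3}\mathfrak b^*(\widetilde B_i)$.
\begin{enumerate}
\item[(i)] If $K_U\succeq0$, then $K_{\hh_{g,k}}+E$ is effective.
\item[(ii)] If $g\in\{17,19\}$ and $d_2\succeq s\,e$ for some $s>7$, then $K_{\hh_{g,k}}+E$ is big.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows by taking closures. For (ii) we use the theorem of Harris and Mumford \cite{HM} that, for odd $g$, the class
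$$(g+3)\lambda-\tfrac{g+1}6\,\delta_0-\sum_{i=1}^{(g-1)/2}i(g-i)\,\delta_i$$
is effective on $\mm_g$. The map $\sigma$ is dominant because $2k\ge g+2$, and the total boundary class of $\mm_g$ pulls back to $\delta-\tau$. For $g\ge17$ we obtain $\lambda\succeq\frac3{20}(\delta-\tau)\succeq0$.

Proposition \ref{twist} gives $D_s\succeq(s-6)\tau$. Since $D_6=7\lambda-\delta$, it follows that
$$\tfrac{s-6}2\,K_U=D_s+(s-7)(7\lambda-\delta)\succeq\tau+\tfrac{s-7}{20}(\delta-\tau).$$
So $cK_U\succeq2\delta$ for some $c>0$, and then $(1+c)K_U\succeq12\lambda+\gamma\succeq\gamma$. By Theorem \ref{can}, $K_{\hh_{g,k}}+E\succeq\varepsilon\,\mathfrak b^*\bigl(\sum_{i\ge2}\widetilde B_i\bigr)$ for some $\varepsilon>0$. The last class is big, because $\mathcal M_{0,b}/\mathfrak S_b$ is affine and $\mathfrak b$ is finite.
\end{proof}

\section{Effective divisors in genus $14$, $16$, $17$ and $19$}

For a smooth cover $[C,A]$ we set $L:=\omega_C\otimes A^\vee$ and consider the multiplication map
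$$\phi_L\colon\Sym^2H^0(C,L)\to H^0(C,L^{\otimes2}).$$
Riemann--Roch gives $h^0(L^{\otimes2})=3g-3-2k$ and $h^0(L)\ge r+1$, with equality exactly when $h^0(A)=2$. As $\mathfrak F$ is irreducible, an open condition holds for the general cover once it holds for one smooth cover, whatever its ramification.

\subsection{The Hurwitz spaces $\H_{14,9}$ and $\H_{19,13}$.}
In this subsection $g\in\{14,17,19\}$, so $r$ equals $5,6,6$ respectively. Let $S\subseteq\PP^r$ be the smooth surface scroll defined by the $2\times2$ minors of
\begin{equation}\label{scroll}
\begin{pmatrix}x_0&x_1&y_0&\cdots&y_{r-4}\\ x_1&x_2&y_1&\cdots&y_{r-3}\end{pmatrix}.
\end{equation}
These $\binom{r-1}2$ minors form a basis of the space $I_S$ of quadrics containing $S$. If $H$ is the hyperplane class and $F$ the ruling, then $K_S=-2H+(r-3)F$. We choose a smooth curve $B$ in the very ample system $|3H-(r-4)F|$.

By adjunction $\omega_B=\OO_B(H+F)$ and $B$ has genus $r+3$. The ruling gives a triple cover $f\colon B\to\PP^1$ whose residual bundle is $\OO_B(1)$, and $h^0(\OO_B(1))=r+1$. A quadric containing $B$ meets each ruling in three points, so it lies in $I_S$.

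\begin{proposition}\label{secants}
Let $I_0\subseteq I_S$ be the space of quadrics containing $k-3$ general secant lines of $B$. For a general $[C,A]\in\H_{g,k}$ one has $h^0(L)=r+1$ and $\phi_L$ is surjective. Moreover, $I_0$ is a limit of kernels of such maps $\phi_L$. It has dimension $0,2,0$ for $g=14,17,19$ respectively.
\end{proposition}

\begin{proof}
A quadric $Q\in I_S$ contains the secant through $p,q\in B$ if and only if its polar form $Q(p,q)$ vanishes. Since $B$ spans $\PP^r$, no nonzero $Q$ contains all secants. Hence general secants impose independent conditions as long as any quadric is left, and
$$\dim I_0=\binom{r-1}2-(k-3)=\binom{r+2}2-(3g-3-2k).$$
This number is $0,2,0$ in the three cases.

Let $p_i,q_i\in B$ span the $i$-th secant, so that $f(p_i)\ne f(q_i)$. Attach a copy $R_i$ of the target $\PP^1$ to $B$, by gluing $f(p_i)$ to $p_i$ and $f(q_i)$ to $q_i$. The result $C_0:=B\cup\bigcup R_i$ is a finite cover of $\PP^1$ of degree $k$ and genus $(r+3)+(k-3)=g$. By \S\ref{sec:finite} it has a one-parameter smoothing in $\mathfrak F$ with regular total space.

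On this total space, $N:=\omega\otimes A^\vee(-\sum R_i)$ restricts to $\OO_B(1)$ on $B$ and has degree $1$ on each $R_i$. Thus $H^0(C_0,N)\cong H^0(\OO_B(1))$ has dimension $r+1$, and $N$ maps $C_0$ onto the union of $B$ and the secant lines. So the kernel of $\Sym^2H^0(C_0,N)\to H^0(C_0,N^{\otimes2})$ is $I_0$. On the smooth fibres $N$ is $L$. Both $h^0(C_0,N)$ and $\dim I_0$ are the least values that Riemann--Roch allows on those fibres, and the claims follow by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2} for $g=14,19$]
By Proposition \ref{secants}, the map $\Sym^2\E\to\pi_*\L^{\otimes2}$ is generically bijective. Its determinant gives $d_2\succeq(r+2)e$. For $g=14$ this reads $d_2\succeq7e$, so $K_U=2D_7\succeq0$ by Proposition \ref{twist}, and Proposition \ref{crit}(i) applies. For $g=19$, Proposition \ref{crit}(ii) applies with $s=8$.
\end{proof}

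\subsection{The Hurwitz space $\H_{17,11}$.}
The discriminant of a pencil of quadrics in $\PP^6$ is a binary form of degree $7$. By Hilbert's criterion \cite[Chapter 4, \S1]{MFK}, some homogeneous $SL_2$-invariant of positive degree is nonzero at such a form if and only if the form is nonzero and all its roots have multiplicity at most $3$. We then call the pencil \emph{good}. This is an open condition.

\begin{proposition}\label{good}
For a general $[C,A]\in\H_{17,11}$, the pencil $\ker\phi_L$ is good.
\end{proposition}

\begin{proof}
The space $I_S$ contains the quadrics
$$(\alpha+\beta)(x_0x_2-x_1^2)+\alpha(y_0y_2-y_1^2)+\beta(y_1y_3-y_2^2),$$
whose discriminant is a nonzero multiple of $(\alpha+\beta)^3\alpha^2\beta^2$. Thus a general pencil in $I_S$ is good. By Proposition \ref{secants}, it remains to show that $I_0$ is a general pencil in $I_S$.

At $p\in B$ the rows of (\ref{scroll}) are $z(p)$ and $f(p)z(p)$, where $z\colon B\to\PP^4$ is a nondegenerate curve. The polar forms of the ten minors at $(p,q)$ are therefore proportional to the Pl\"ucker coordinates of $z(p)\wedge z(q)$. So the functionals $Q\mapsto Q(p,q)$ sweep out an irreducible surface $\Sigma\subseteq\PP(I_S^\vee)=\PP^9$, which is nondegenerate, as we saw above. A general $\PP^7\subseteq\PP^9$ is spanned by its intersection with $\Sigma$. Hence eight general points of $\Sigma$ span a general $\PP^7$, as required.
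\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} for $g=17$]
The kernel $\I$ of the generically surjective map $\Sym^2\E\to\pi_*\L^{\otimes2}$ has rank $2$, and $c_1(\I)\succeq8e-d_2$. Its discriminant is a section of $\Sym^7\I^\vee\otimes(\det\E)^{\otimes2}$. By Proposition \ref{good}, some invariant, say of degree $n$, turns this into a nonzero section of
$$(\det\I)^{\otimes-7n/2}\otimes(\det\E)^{\otimes2n}.$$
Hence $4e\succeq7c_1(\I)\succeq56e-7d_2$, and Proposition \ref{crit}(ii) applies with $s=\frac{52}7$.
\end{proof}

\subsection{The Hurwitz space $\H_{16,9}$.}
We first exhibit a suitable cover, and then derive the inequality between divisor classes.

\begin{theorem}\label{kummer}
For a general $[C,A]\in\H_{16,9}$, the bundle $L$ is base point free with $h^0(L)=8$, and the Petri map $H^0(A)\otimes H^0(L)\to H^0(\omega_C)$ is bijective. The kernel of $\phi_L$ is spanned by nine quadrics with no linear syzygy.
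\end{theorem}

\begin{proof}
For $p,v\in G:=\mathbb F_3^2$, let $\langle p,v\rangle\in\{0,1,2\}$ represent $\det(p,v)$. Choose general numbers $t_v\in\mathbb C$, one for each $v\ne0$, and fix cube roots of the $t-t_v$. The functions
$$y_p:=\prod_{v\ne0}(t-t_v)^{\langle p,v\rangle/3}\qquad(p\in G)$$
form a basis of a $G$-graded Kummer extension of $\mathbb C(t)$ of degree $9$. The corresponding cover $f\colon C\to\PP^1$ has three points of ramification index $3$ over each $t_v$. It is unramified elsewhere, including over $\infty$, because $\deg y_p^3=9$ for $p\neq 0$. So $C$ has genus $16$.

For $p\ne0$, the form $x_p:=dt/y_p$ vanishes to order $2-\langle p,v\rangle$ over $t_v$, to order $1$ over $\infty$, and nowhere else. The sixteen forms $x_p$ and $tx_p$ are thus a basis of $H^0(\omega_C)$. It follows that the $x_p$ form a basis of sections of $L=\omega_C(-f^*\infty)$ with no common zero, and that the Petri map is bijective. We give $x_p$ the weight $p\in G$.

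\vskip 4pt
\noindent\emph{The quadrics.} Put $q_p(t):=(t-t_p)(t-t_{-p})$. For $p\ne0$, the quadratic monomials of weight $2p=-p$ are $x_p^2$ and the three products $x_{p+v}x_{p-v}$ with $\langle p,v\rangle=2$. Comparing exponents, we find on $C$
$$\frac{x_{p+v}\,x_{p-v}}{x_p^2}=\frac{(t-t_{v+p})(t-t_{v-p})}{q_p(t)} .$$
Up to scalars, the three numerators are the Lagrange basis for the three nodes $t_v$. So there is exactly one quadric of weight $-p$ containing $C$, namely
$$Q_p:=x_p^2-\sum_{\langle p,v\rangle=2}c_{p,v}\,x_{p+v}x_{p-v},\qquad c_{p,v}:=\frac{q_p(t_v)}{(t_v-t_{v+p})(t_v-t_{v-p})} .$$
The monomials of weight $0$ are the four products
$$x_px_{-p}=q_p(t)\,\frac{dt^2}{\prod_v(t-t_v)} .$$
Any three of the four polynomials $q_p$ are independent, so there is exactly one quadric $Q_0$ of weight $0$. Thus $\ker\phi_L$ has the basis $(Q_p)_{p\in G}$.

\vskip 4pt
\noindent\emph{The syzygies.} It suffices to consider a syzygy of a single weight $w\in G$,
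\begin{equation}\label{syz}
\sum_{p\ne-w}a_p\,x_{p+w}Q_p=0 .
\end{equation}
If $w=0$, the coefficient of $x_p^3$ is $a_p$, so the syzygy is trivial. Assume $w\ne0$. For $p\notin\mathbb F_3w$, let $\epsilon=\pm1$ be the sign with $\langle p,\epsilon w\rangle=2$. The monomial $x_{p+w}^2x_{p-w}$ occurs only in the terms of (\ref{syz}) indexed by $p+w$ and $p$, and it gives $a_{p+w}=c_{p,\epsilon w}\,a_p$. Solving this recursion on the two cosets of $\mathbb F_3w$ other than $\mathbb F_3w$ itself, we get constants $\alpha_+,\alpha_-$ with
\begin{equation}\label{ap}
a_p=\alpha_\epsilon\,\frac{t_{\epsilon w}-t_{\epsilon(w-p)}}{t_{\epsilon w}-t_{\epsilon p}} .
\end{equation}
The term of $Q_p$ containing $x_w$ is the one with $v=\epsilon(w-p)$, and then $\{v+p,v-p\}=\{\epsilon w,\epsilon(w+p)\}$. For this $v$, formula (\ref{ap}) gives
\begin{equation}\label{apc}
-a_p\,c_{p,v}=\frac{\alpha_\epsilon\,\kappa_p}{t_{\epsilon w}-t_{\epsilon p}},\qquad\text{where }\ \kappa_p:=\frac{q_p(t_v)}{t_v-t_{\epsilon(w+p)}} .
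\end{equation}
The number $\kappa_p$ is nonzero and does not involve $t_w$ or $t_{-w}$.

Let $u_j:=u_0+jw$, for $j\in\mathbb Z/3$, be the three elements with $\langle u_j,w\rangle=2$. Write $q_w=\sum_jc_j\,q_{u_j}$, so that $Q_0=x_wx_{-w}-\sum_jc_j\,x_{u_j}x_{-u_j}$. The monomial $x_wx_{u_j}x_{-u_j}$ occurs only in the terms of (\ref{syz}) indexed by $0$, $u_{j-1}$ and $-u_{j+1}$. By (\ref{apc}), its coefficient gives
\begin{equation}\label{three}
\alpha_+\,\frac{\kappa_{u_{j-1}}}{t_w-t_{u_{j-1}}}+\alpha_-\,\frac{\kappa_{-u_{j+1}}}{t_{-w}-t_{u_{j+1}}}-a_0\,c_j=0\qquad(j=0,1,2).
\end{equation}
We claim that this $3\times3$ system in $\alpha_+,\alpha_-,a_0$ is nonsingular for general $t_v$. Let $t_w$ and $t_{-w}$ both tend to $t_{u_0}$. After rescaling, the first two columns tend to the coordinate vectors $j=1$ and $j=2$. Meanwhile $c_0$ tends to the $q_{u_0}$-coordinate of $(t-t_{u_0})^2$. This is nonzero for general $t_{u_0}$, since the span of $q_{u_1}$ and $q_{u_2}$ does not depend on $t_{u_0}$ and cannot contain every square. The claim follows.

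Hence $\alpha_\pm=a_0=0$, and (\ref{syz}) reduces to $a_wx_{-w}Q_w=0$. So the syzygy is trivial. All the asserted properties hold for this cover, and together they are an open condition.
\end{proof}

\begin{proposition}\label{class16}
For $(g,k)=(16,9)$ one has $5d_2-33d_1\succeq\lambda$.
\end{proposition}

\begin{proof}
The kernel $M$ of $\pi^*\E\to\L$ is reflexive of rank $7$ on the smooth total space $\cC$. It is therefore locally free outside a set of codimension at least three, whose image in $U$ we discard. We may also assume that each fibre $W$ of $\E$ injects into $H^0(C,\L)$. We bound $d(\W)$ from both sides, where
$$\W:=\textstyle\bigwedge^2M\otimes\L=\ker\bigl\{\bigwedge^2\pi^*\E\otimes\L\to\pi^*\E\otimes\L^{\otimes2}\bigr\}.$$
(The two sheaves are reflexive and agree outside codimension two.)

\vskip 4pt
\noindent\emph{The upper bound.} The sheaf $\pi_*\W$ is the kernel of $\bigwedge^2\E\otimes\E\to\E\otimes\pi_*\L^{\otimes2}$, and it contains the direct summand $\bigwedge^3\E$ of $\bigwedge^2\E\otimes\E$. The quotient is torsion free, and its general fibre is the space of linear syzygies. So $\pi_*\W=\bigwedge^3\E$ by Theorem \ref{kummer}. On a general fibre $\W$ has slope $21-6=g-1$, hence $R^1\pi_*\W$ also has rank $56$. We claim that the map
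\begin{equation}\label{surj}
R^1\pi_*\W\longrightarrow\textstyle\bigwedge^2\E\otimes R^1\pi_*\L\longrightarrow\bigwedge^2\E\otimes V^\vee
\end{equation}
is surjective. Its target has rank $56$, so the claim implies
\begin{equation}\label{upper}
d(\W)\preceq c_1\bigl(\textstyle\bigwedge^3\E\bigr)-c_1\bigl(\bigwedge^2\E\otimes V^\vee\bigr)=21e-14e=7e .
\end{equation}

Every fibre $C$ has a component $C'$, not twisted, on which $W$ restricts to a space of dimension at least $4$. If no component is twisted, this is clear, as $\dim W=8$ and there are at most two components. If $Z$ is twisted, then $h\le k_Z\le8$. The sections vanishing on the other component are sections of a line bundle of degree $h-1$ on $Z$, so by Clifford's theorem they form a space of dimension at most $4$.

Suppose (\ref{surj}) is not surjective at $C$. By Serre duality there are $\varphi_0,\varphi_1\in\bigwedge^2W^\vee$, not both zero, such that $\varphi_0+f(x)\varphi_1$ vanishes on the hyperplane $M_x\subseteq W$ for general $x\in C'$. This means that the bivector $\varphi_0+f(x)\varphi_1$ is decomposable and represents a line of $\PP(W^\vee)$ through the image of $x$. The lines in a pencil of decomposable bivectors all lie in one plane. So the image of $C'$ lies in a plane, contrary to the choice of $C'$. This proves the claim.

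\vskip 4pt
\noindent\emph{The lower bound.} The image of $\pi^*\E\to\L$ is $\mathcal J\otimes\L(-\Phi)$. Here $\Phi$ is an effective divisor, and $\mathcal J$ defines a subscheme of codimension at least two, with effective codimension two class $z$. Since $L$ is base point free for a general cover, $\Phi$ is vertical, and it contains no whole fibre. Modulo codimension two classes pulled back from $U$, we have
$$c_1(M)=\pi^*e-\L+\Phi,\qquad\ch_2(M)=z-\tfrac12(\L-\Phi)^2 .$$
Also $c_1(\bigwedge^2M)=6c_1(M)$ and $\ch_2(\bigwedge^2M)=5\ch_2(M)+\frac12c_1(M)^2$. Substituting in (\ref{grr}) gives
$$d(\W)=15e+21\lambda+\tfrac52\,\pi_*\bigl(\L\cdot(\L-3\omega)\bigr)+\pi_*\bigl(\Phi\cdot(10\L-3\omega-2\Phi)+5z\bigr).$$
The last term is effective. Indeed, if $\Phi$ contains a component of genus $h$ over $\Delta$ with multiplicity $n$, then by (\ref{deg}) it contributes at least $n\bigl(10h-3(2h-1)+2n\bigr)\Delta$. Rewriting the other terms by (\ref{grr}), we get
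$$d(\W)\succeq15e+\lambda+25d_1-5d_2 .$$
Together with (\ref{upper}) and Proposition \ref{twist}(ii), this gives $5d_2-25d_1-\lambda\succeq8e\succeq8d_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} for $g=16$]
By Theorem \ref{kummer}, the map $V\otimes\E\to\pi_*\omega$ is generically bijective. Hence $\lambda\succeq2e\succeq2d(\L_0)$. Propositions \ref{class16} and \ref{twist}(iii) give $5D_{33/5}\succeq\lambda$. Therefore
$$K_U=2D_7=\tfrac25\bigl(5D_{33/5}-\lambda\bigr)+\tfrac25\bigl(\lambda-2d(\L_0)\bigr)\succeq0,$$
and Proposition \ref{crit}(i) applies.
\end{proof}

\end{document}
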